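\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Un}{\mathbb{U}_n}
\newcommand{\Tn}{\mathbb{T}_n}
\newcommand{\Hn}{\mathbb{H}_n}
\newcommand{\VC}{\mathbb{V}_2(\C^n)}
\newcommand{\VR}{\mathbb{V}_2(\R^n)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof that four generic observables determine\\ all pure quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mondragon and Voroninski proved that for almost every quadruple $U_1,\dots,U_4$ of $n\times n$ unitary matrices, the moduli of the entries of $U_1x,\dots,U_4x$ determine every $x\in\C^n$ up to a global phase. We give a proof that takes less than a page and uses no algebraic geometry. If a quadruple fails, then there is an orthonormal pair of vectors that each $U_j$ sends to a \emph{real} orthonormal pair, once the rows of $U_j$ are multiplied by suitable phases. The theorem follows by comparing the dimensions of the real and complex Stiefel manifolds.
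\end{abstract}

\section{Introduction}

Pauli asked in 1933 whether a wave function can be recovered from its position and momentum distributions \cite{Pauli}. It cannot, and Wright later conjectured that three well-chosen observables would be enough \cite{Vogt}. In finite dimension $n$ this too is false as soon as $n\ge 3$. Obstructions to embedding projective spaces rule out three observables for large $n$ \cite{MP,HMW}, the cases $n=3$ and $n\ge5$ are treated in \cite{CHST}, and Huang and Kim recently settled $n=4$ \cite{HK}. In the other direction, Mondragon and Voroninski \cite{MV} showed that almost every choice of four observables determines all pure states, in every dimension.

This paper gives a short proof of their theorem in its full strength. Apart from linear algebra, the argument needs only three facts from a first course on smooth manifolds, which we state below.

\subsection{Notation and conventions}

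All dimensions of manifolds are real. We write $\Hn$ for the Hermitian $n\times n$ matrices, $\Un$ for the unitary group, and $\Tn\subseteq\Un$ for the subgroup of diagonal matrices. For $n\ge2$, the Stiefel manifolds $\VR$ and $\VC$ consist of the real and the complex $n\times2$ matrices with orthonormal columns. Choosing the two columns in turn from spheres gives their dimensions:
\begin{equation}\label{eq:dims}
\dim\Un=n^2,\qquad \dim\Tn=n,\qquad \dim\VR=2n-3,\qquad \dim\VC=4n-4 .
\end{equation}

For $x\in\C^n$, let $\|x\|$ be the Euclidean norm and $|x|$ the vector of moduli of the entries. A quadruple $(U_1,\dots,U_4)\in\Un^4$ is \emph{injective modulo phase} if, for all $x,y\in\C^n$,
\[
|U_jx|=|U_jy|\quad (j=1,\dots,4)\qquad\Longrightarrow\qquad xx^*=yy^*.
\]
A pure state is a unit vector $x$ taken up to phase, and an observable is a matrix $H\in\Hn$. A family of observables is \emph{informationally complete} if its outcome distributions separate pure states. Suppose that $H=U^*\Lambda U$, where $U$ is unitary and $\Lambda$ is diagonal with distinct entries. Then measuring $H$ in the state $x$ returns $\Lambda_{kk}$ with probability $|(Ux)_k|^2$. So four such observables are informationally complete whenever the corresponding quadruple of unitary matrices is injective modulo phase.

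The three facts we use are the following; see \cite[Chapters 6 and 7]{Lee}.
\begin{enumerate}
\item[(a)] If a Lie group acts smoothly and transitively on a manifold, then every orbit map is a submersion.
\item[(b)] The preimage under a submersion of an embedded submanifold is an embedded submanifold of the same codimension.
\item[(c)] If $f\colon M\to N$ is smooth and $\dim M<\dim N$, then $f(M)$ has measure zero in $N$.
\end{enumerate}
Fact (c) is the easy case of Sard's theorem. Haar measure has a smooth positive density in every chart, so on a Lie group ``measure zero'' means ``Haar measure zero''.

\subsection{Connections to prior work}

Proving generic injectivity by counting the parameters of the measurements that fail goes back to Balan, Casazza and Edidin \cite{BCE}; see also \cite{CEHV}. We follow this plan, as does \cite{MV}. The difficulty for unitary matrices is that the equations expressing failure are not independent of those expressing unitarity.

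Mondragon and Voroninski deal with it by studying the variety of orthonormal pairs $(a,b)$ with $|a|=|b|$. They bound its dimension by $3n-3$ through a tangent space computation on an auxiliary variety. They then pass to $\Un^4/\Un$ using Nash stratification, a fiber bundle and an intermediate quotient. Kech and Wolf \cite{KW} gave a second proof, as a case of a more general theorem: $k$ generic orthonormal bases separate the states of rank at most $r\le n/2$ when $k(n-1)>4r(n-r)-2$. Their proof uses the dimension theory of semi-algebraic sets and a technical lemma on the independence of the two groups of equations \cite[Lemma VI.1]{KW}. Our argument needs neither, but it is specific to pure states.

Several other results are close in subject. Jaming \cite{Jaming} constructed explicit informationally complete quadruples of bases. Liehr, Omer, Pineau and Taylor \cite{LOPT} proved dimension-free stability for five random bases, by a covering argument whose exponents do not reach four. Senge \cite[Section 10.18.2]{Senge} reports an infinitesimal counterpart of the theorem, namely that four random bases almost surely retain a positive fraction of the quantum Fisher information. We have seen only the statement of that result.

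The ingredients of Lemma \ref{lem:real} below are familiar. The reduction to orthogonal pairs appears in \cite{MV,CHST}, and passing from $x,y$ to their sum and difference is standard in phase retrieval; see for instance \cite{BCMN}. It is also well known that real measurement vectors cannot tell $w$ from $\bar w$ \cite{BCE,EL}. What we add is the observation that together these parametrize the failing quadruples by tori and real Stiefel manifolds, so that no independence of equations is left to check.

\subsection{Outline of proof strategy}

Two complex numbers of equal modulus become conjugate when their mean phase is factored out. Applying this to every coordinate shows that a failing quadruple sends a single $Z\in\VC$ to four matrices of the form $DR$, with $D\in\Tn$ and $R\in\VR$. The four pairs $(D,R)$ depend on $4\cdot3(n-1)$ parameters, one of which is a redundant global phase. Requiring the four matrices to come from the same $Z$ imposes $3\cdot4(n-1)$ conditions. These are independent because $\Un$ acts transitively on $\VC$. There are thus more conditions than parameters.

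The choice of the mean phase is what shortens the proof. The auxiliary variety of \cite{MV} records the differences of the phases, and orthogonality then couples these to the moduli. The mean phases are subject to no constraint.

\section{Statement of main results}

Let $\Un$ act on $\Un^4$ by right multiplication in each factor. We identify the quotient with $\Un^3$ through the map
\[
\pi(U_1,U_2,U_3,U_4)=(U_2U_1^*,\,U_3U_1^*,\,U_4U_1^*),
\]
whose fibers are the orbits.

\begin{theorem}[Mondragon--Voroninski]\label{thm:main}
Let $n\ge1$, and let $\cF\subseteq\Un^4$ be the set of quadruples that are not injective modulo phase. Then:
\begin{enumerate}
\item[(i)] $\cF$ has Haar measure zero in $\Un^4$;
\item[(ii)] $\pi(\cF)$ has Haar measure zero in $\Un^4/\Un\cong\Un^3$;
\item[(iii)] Lebesgue almost every quadruple of observables in $\Hn^4$ is informationally complete.
\end{enumerate}
\end{theorem}

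Part (i) is proved in Section \ref{sec:proof}. The other two parts follow from it by routine applications of Fubini's theorem.

For (ii), note that $\cF$ is a union of orbits: if $(U_j)$ fails to separate $x$ and $y$, then $(U_jV)$ fails to separate $V^*x$ and $V^*y$. Hence the measure-preserving diffeomorphism $(U_j)\mapsto(U_1,\pi(U_1,\dots,U_4))$ carries $\cF$ onto $\Un\times\pi(\cF)$. This product is null by (i), so $\pi(\cF)$ is null.

For (iii), the quadruples of observables that fail form a Borel set. Indeed, they are the projection of the $\sigma$-compact set of all $(H_1,\dots,H_4,x,y)$ with $\|x\|=\|y\|=1$, $xx^*\ne yy^*$, and $x^*H_j^kx=y^*H_j^ky$ for all $j$ and $k$. Now take independent random matrices $H_1,\dots,H_4,V_1,\dots,V_4$, where each $H_j\in\Hn$ has density proportional to $e^{-\operatorname{Tr}H^2}$ and each $V_j\in\Un$ is Haar distributed. Almost surely each $H_j$ has distinct eigenvalues. Fix such values $H_j=W_j^*\Lambda_jW_j$. The matrices $V_j^*H_jV_j$ are then diagonalized by the independent Haar matrices $W_jV_j$, so by (i) they are almost surely informationally complete. Since $(V_j^*H_jV_j)$ has the same law as $(H_j)$, and this law has a positive density, (iii) follows.

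The embedding result of \cite{MV} is a consequence.

\begin{corollary}
For every $(U_1,\dots,U_4)\notin\cF$, and hence for almost every quadruple, the map
\[
[x]\longmapsto\left(\frac{|(U_jx)_k|^2}{\|x\|^2}\right)_{1\le j\le4,\ 1\le k\le n-1}
\]
is a smooth embedding of $\C P^{n-1}$ into $\R^{4n-4}$.
\end{corollary}

\begin{proof}
We recall the standard argument \cite{HMW}. For each $j$ the $n$ probabilities sum to $1$. Restoring the coordinates with $k=n$ therefore affects neither the injectivity of the map nor that of its differential. In particular the map is injective. Let $\|x\|=1$ and $z\perp x$, and suppose that the derivative along the curve $[x+tz]$ vanishes at $t=0$. Then $\re\big(\overline{(U_jx)_k}\,(U_jz)_k\big)=0$ for all $j,k$, which says that $|U_j(x+z)|=|U_j(x-z)|$. Injectivity modulo phase gives $xz^*+zx^*=0$, and applying this matrix to $x$ gives $z=0$. So the map is an injective immersion of a compact manifold.
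\end{proof}

\section{Proof of the main result}\label{sec:proof}

If $n=1$, then $xx^*=|U_1x|^2$ and $\cF$ is empty. Assume from now on that $n\ge2$.

\begin{lemma}\label{lem:real}
If $(U_1,\dots,U_4)\in\cF$, then there are $Z\in\VC$, $D_j\in\Tn$ and $R_j\in\VR$ such that $(D_1)_{11}=1$ and
\begin{equation}\label{eq:real}
U_jZ=D_jR_j\qquad(j=1,\dots,4).
\end{equation}
\end{lemma}

\begin{proof}
Choose $x,y$ with $xx^*\ne yy^*$ and $|U_jx|=|U_jy|$ for all $j$. Since $U_1$ is unitary, $\|x\|=\|y\|$. After multiplying $y$ by a phase, we may assume that $x^*y$ is real. The vectors
\[
u=x+y,\qquad v=i(x-y)
\]
are nonzero because $y\ne\pm x$, and they are orthogonal because
\[
u^*v=i\big(\|x\|^2-\|y\|^2+y^*x-x^*y\big)=0 .
\]
Let $Z\in\VC$ have columns $u/\|u\|$ and $v/\|v\|$.

Two complex numbers $re^{i\alpha}$ and $re^{i\beta}$ of the same modulus $r\ge0$ can be written as $dw$ and $d\bar w$, with $d=e^{i(\alpha+\beta)/2}$ and $w=re^{i(\alpha-\beta)/2}$. Doing this in each coordinate, we find $D_j\in\Tn$ and $w_j\in\C^n$ with $U_jx=D_jw_j$ and $U_jy=D_j\bar w_j$. Therefore
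\[
D_j^*U_ju=2\re w_j,\qquad D_j^*U_jv=-2\im w_j .
\]
So the matrix $R_j=D_j^*U_jZ$ is real. Its columns are orthonormal because $D_j^*U_j$ is unitary, and \eqref{eq:real} holds. Finally, dividing $Z$ and all four $D_j$ by the unit scalar $(D_1)_{11}$ preserves \eqref{eq:real} and makes that entry equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $P$ be the set of all $(D_j,R_j)_{j=1}^4\in(\Tn\times\VR)^4$ with $(D_1)_{11}=1$. It is the product of $4n-1$ circles and four copies of $\VR$, so
\[
\dim P=(4n-1)+4(2n-3)=12n-13 .
\]
Consider the smooth map
\[
\Phi\colon\Un^4\times P\to\VC^4,\qquad \big((U_j),(D_j,R_j)\big)\mapsto(U_j^*D_jR_j)_{j=1}^4 .
\]
With the point of $P$ held fixed, $\Phi$ is an orbit map of a transitive action of $\Un^4$ on $\VC^4$. Hence $\Phi$ is a submersion, by (a). The diagonal $\Delta=\{(Z,Z,Z,Z):Z\in\VC\}$ has codimension $3(4n-4)=12n-12$. By (b), $M=\Phi^{-1}(\Delta)$ is a manifold of dimension
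\[
4n^2+(12n-13)-(12n-12)=4n^2-1<\dim\Un^4 .
\]
Lemma \ref{lem:real} says that $\cF$ lies in the image of the projection $M\to\Un^4$. By (c), this image has measure zero.
\end{proof}

\begin{remark}
The parametrization is exact. If \eqref{eq:real} holds, then $x=Z(1,i)^{\mathsf T}$ and $y=Z(1,-i)^{\mathsf T}$ are nonzero and orthogonal, and $|U_jx|=|U_jy|$ for all $j$. So $\cF$ is the image of the compact manifold $M$, and its complement is open as well as dense.
\end{remark}

\begin{remark}
The proof in \cite{MV} yields codimension at least two, and one more normalization gives the same here. Multiplying $Z$ and all the $R_j$ on the right by a common rotation of $\R^2$, we can arrange that $(R_1)_{12}=0$. This condition defines a hypersurface in $\VR$, namely the preimage of an equator under the submersion onto the unit sphere that takes the second column. With this smaller $P$ we get $\dim M=4n^2-2$.
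\end{remark}

\end{document}
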